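\documentclass{lmcs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RT}{\mathsf{RT}(\mathcal{K}_2)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\INN}{\mathsf{N}}
\newcommand{\IRR}{\mathsf{R}}
\newcommand{\IBB}{\mathsf{B}}
\newcommand{\Ent}{\mathcal{U}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\inside}{\vartriangleleft}
\newcommand{\some}[1]{\exists #1 \,.\,}
\newcommand{\all}[1]{\forall #1 \,.\,}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{Every compact uniform space is metrizable in function realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bishop posed in 1967 the problem of constructing a compact uniform space that is not
  metrizable. We show that this cannot be done. In the function realizability topos~$\RT$
  each uniform space carries a single metric that metrizes all of its totally bounded
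  subsets, whether the uniformity is given by pseudometrics or by entourages. Likewise,
  overt locally compact regular locales have countable bases, and locally compact regular
  $T_0$-spaces are metrizable. Counterexamples to these statements therefore cannot be
  constructed, not even with the help of Dependent choice, Markov's principle, or
  Brouwer's principles of continuity and compactness.
\end{abstract}

\maketitle

Can one construct a compact space that is not metrizable? Classically any uncountable power
of the two-point space will do. Bishop remarked that it seems to be a hard problem to
construct a compact uniform space whose metrizability leads to a
contradiction~\cite[Appendix~A]{bishop67}. He took this as evidence that constructive
analysis has little use for general uniform spaces. A constructive theory of such spaces has
since been developed~\cite{bridges11,berger12}, but as far as we know his problem has
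remained open.

We show that it has no solution, because in the function realizability topos all compact
uniform spaces are metrizable. The key idea comes from Bauer and Swan~\cite{bauer19}, who
proved that the metric spaces of this topos are separable: countably many witnesses, chosen
by classical reasoning, can be stored in one realizer. We turn this idea into a countability
property of \emph{every} object, and apply it to objects of pseudometrics, of entourages,
and of open sets.

\section{Function realizability}

Our setting is the topos $\RT$ of Kleene's function realizability~\cite{kleene65}. Its
realizers are the elements of $\NN^\NN$, and we write $\gamma|\beta$ for application. We
write $\INN$, $\IRR$ and $\Omega$ for the objects of natural numbers, reals and truth
values. We need the following standard facts, see~\cite{oosten08}.
\begin{enumerate}
\item Each object is a quotient of a \emph{partitioned assembly}, which is a set~$P$ with a
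  map $r : P \to \NN^\NN$ that gives each point one realizer.
\item The computation of an entry of $\gamma|\beta$ consults only a finite prefix
  of~$\beta$. Conversely, a procedure that is computable relative to a fixed countable
  table has a realizer, however non-computable the table may be.
\item Countable and Dependent choice are valid, excluded middle is refuted, and a valid
  existential sentence has a global witness.
\item A subobject is $\lnot\lnot$-dense when it contains all global points. In particular,
  a $\lnot\lnot$-stable formula is valid if it holds at all global points.
\item The points of $\IRR$ are the classical reals, realized by rapidly converging sequences
  of rationals.
\end{enumerate}
As in~\cite{bauer19}, a theorem about all spaces is a schema, with one instance for each
space in the topos. Quantifiers over the subsets of a given space are internal. A subset
of~$I$ is \emph{countable} if it consists of those values of a map $\INN \to I + 1$ that lie
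in~$I$.

Say that $D \subseteq I$ is a \emph{sample} of~$I$ when
\begin{equation}
  \label{eq:sample}
  \all{\phi, \psi \in \Omega^I}
  \bigl(\all{b \in I} \phi(b) \lor \psi(b)\bigr)
  \lthen
  \all{a \in I} \psi(a) \lor \some{b \in D} \phi(b).
\end{equation}
We always use this as follows: if each element of~$I$ satisfies $\phi$ or~$\psi$, and some
element refutes~$\psi$, then $\phi$ holds somewhere in~$D$.

\begin{thm}
  \label{thm:sample}
  In $\RT$ every object has a countable sample.
\end{thm}

\begin{proof}
  A surjection carries a sample to a sample, because predicates pull back along it. We may
  thus assume that $I$ is a partitioned assembly $(P, r)$.

  Let $\sigma_0, \sigma_1, \ldots$ list the finite sequences of numbers effectively. We
  argue externally, with excluded middle and choice. For each~$n$ pick a point $p_n \in P$
  whose realizer begins with~$\sigma_n$, if there is one. Let $c : \INN \to I + 1$ take $n$
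  to~$p_n$ in this case, and to the extra point otherwise. One table records, for all~$n$,
  whether $p_n$ is defined and what $r(p_n)$ is, so $c$ is realized. Let $D$ be the subset
  enumerated by~$c$.

  To realize~\eqref{eq:sample}, suppose we are given a realizer~$\gamma$ of the premise and
  the realizer $r(a)$ of a point~$a$. We code disjunctions so that the first entry of
  $\gamma|r(a)$ tells which of $\phi(a)$ and $\psi(a)$ is being realized. We compute this
  entry, and note the prefix $\sigma_n$ of $r(a)$ that was consulted.

  If the entry points to $\psi(a)$, we return the realizer of~$\psi(a)$. Suppose it points
  to~$\phi(a)$. The point $p_n$ is defined, because $a$ was a candidate for it. Since
  $p_n \in P$, the application $\gamma|r(p_n)$ is defined and realizes
  $\phi(p_n) \lor \psi(p_n)$. Since $r(p_n)$ begins with~$\sigma_n$, its first entry is that
  of $\gamma|r(a)$. It therefore contains a realizer of $\phi(p_n)$, which we return
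  together with $n$ and~$r(p_n)$.

  This procedure is computable from the table and does not depend on $\phi$ and~$\psi$, so
  it realizes~\eqref{eq:sample}.
\end{proof}

A superset of a sample is a sample, so an inhabited object has a sample enumerated by a
sequence $\INN \to I$.

The choice of the points $p_n$ is the one that Bauer and Swan make for subobjects of the
Baire space. We recover their separability theorem by taking $d(a,b) < \varepsilon$ for
$\phi(b)$ and $d(a,b) > 0$ for $\psi(b)$. Two features of Theorem~\ref{thm:sample} will
matter below. The object~$I$ need not be modest, and the same sample serves all predicates,
whatever parameters they contain.

\section{Uniform spaces in function realizability}
\label{sec:bishop}

From now on we reason internally, unless stated otherwise. Following
Bishop~\cite[Ch.~4, Problems]{bishop67}, a \emph{uniform space} is a set~$X$ with a set~$M$
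of pseudometrics on~$X$, such that $x = y$ whenever $\rho(x,y) = 0$ for all $\rho \in M$.
Closing $M$ under finite sums does not change the uniformity, so we assume that $0 \in M$
and that $M$ is closed under addition.

A subset $K \subseteq X$ is \emph{totally bounded} if for all $\rho \in M$ and
$\varepsilon > 0$ there is a finite list $x_1, \ldots, x_n \in K$ such that each $x \in K$
satisfies $\rho(x, x_i) < \varepsilon$ for some~$i$. The space is \emph{compact} if it is
totally bounded and complete. It will not matter which notion of completeness is meant.

A metric~$d$ \emph{metrizes}~$K$ if it induces the same uniformity on~$K$ as $M$ does. That
is, for each $\varepsilon > 0$:
\begin{enumerate}
\item[(a)] there are $\rho \in M$ and $\delta > 0$ such that $\rho(x,y) < \delta$ implies
  $d(x,y) < \varepsilon$ on~$K$, and
\item[(b)] for each $\rho \in M$ there is $\delta > 0$ such that $d(x,y) < \delta$ implies
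  $\rho(x,y) < \varepsilon$ on~$K$.
\end{enumerate}

Total boundedness supplies the disjunction that a sample requires.

\begin{lem}
  \label{lem:pseudometrics}
  Let $K \subseteq X$ be totally bounded, $\rho, \rho' \in M$, and $\varepsilon > 0$. Then
  $|\rho - \rho'| < \varepsilon$ everywhere on $K \times K$, or $\lnot(\rho = \rho')$.
\end{lem}

\begin{proof}
  Take $x_1, \ldots, x_n \in K$ such that each point of~$K$ is within $\varepsilon/4$ of one
  of them with respect to $\rho + \rho'$. Each of the finitely many reals
  $t_{ij} = |\rho(x_i, x_j) - \rho'(x_i, x_j)|$ is positive or less than $\varepsilon/2$. If
  one of them is positive then $\lnot(\rho = \rho')$. If all are less than $\varepsilon/2$,
  then for any $x, y \in K$ and suitable $i$ and $j$,
  \begin{equation*}
    |\rho(x,y) - \rho'(x,y)|
    \leq t_{ij} + (\rho + \rho')(x, x_i) + (\rho + \rho')(y, x_j)
    < \varepsilon. \qedhere
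  \end{equation*}
\end{proof}

\begin{thm}
  \label{thm:bishop}
  In $\RT$ every uniform space carries a metric that metrizes all of its totally bounded
  subsets.
\end{thm}

\begin{proof}
  Let $\rho_0, \rho_1, \ldots$ enumerate a sample of~$M$, and define the pseudometric
  \begin{equation*}
    d(x,y) = \sum_{n=0}^\infty 2^{-n} \min(1, \rho_n(x,y)).
  \end{equation*}
  Condition~(a) holds on all of~$X$, because $d \leq \rho_0 + \cdots + \rho_n + 2^{-n}$ for
  every~$n$.

  For~(b), let $K$ be totally bounded, $\rho \in M$, and $0 < \varepsilon \leq 1$. Let
  $\phi(\rho')$ state that $|\rho - \rho'| < \varepsilon/2$ on $K \times K$, and let
  $\psi(\rho')$ be $\lnot(\rho = \rho')$. By Lemma~\ref{lem:pseudometrics} each element
  of~$M$ satisfies $\phi$ or~$\psi$, and $\rho$ refutes~$\psi$. Hence $\phi(\rho_n)$ holds
  for some~$n$. If $x, y \in K$ and $d(x,y) < 2^{-n-1}\varepsilon$, then
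  $\rho_n(x,y) < \varepsilon/2$, and so $\rho(x,y) < \varepsilon$.

  It remains to see that $d$ is a metric. Suppose $d(x,y) = 0$. The set $\set{x,y}$ is
  totally bounded, so (b) gives $\rho(x,y) = 0$ for all $\rho \in M$. Therefore $x = y$.
\end{proof}

\begin{cor}
  \label{cor:compact}
  In $\RT$ every compact uniform space is metrizable.
\end{cor}

\begin{proof}
  Take $K = X$ in Theorem~\ref{thm:bishop}.
\end{proof}

This settles Bishop's problem. A construction of a compact uniform space, together with a
refutation of its metrizability, could be carried out in~$\RT$, where it would contradict
the corollary.

The corollary alone also follows from the theorem of Bauer and Swan, applied to $M$ with the
supremum distance, which exists when $X$ is totally bounded. That route imitates the
classical fact that a compact Hausdorff space is metrizable when its algebra of continuous
functions is separable. It does not give one metric for all~$K$, and it is not available
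when there are no pseudometrics to start from.

The single metric bears out another of Bishop's observations, namely that the dual of a
separable Banach space is best handled through the double norm, rather than as a locally
convex space. When $M$ comes from seminorms, so do the~$\rho_n$. Thus in~$\RT$ \emph{every}
locally convex space has an analogue of the double norm, a translation-invariant metric that
is correct on all totally bounded sets.

Allowing the space to depend on parameters does not help with Bishop's problem.

\begin{cor}
  \label{cor:families}
  For any family $(X_j)_{j \in J}$ of compact uniform spaces, $\RT$ validates
  \begin{equation*}
    \lnot\, \some{j \in J} \lnot (\text{$X_j$ is metrizable}).
  \end{equation*}
\end{cor}

\begin{proof}
  The fiber over a global point of~$J$ is a compact uniform space, to which
  Corollary~\ref{cor:compact} applies. The subobject of those $j$ for which $X_j$ is
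  metrizable thus contains all global points, and so is $\lnot\lnot$-dense.
\end{proof}

The negative form of this statement cannot be improved. For a set~$S$, give $2^S$ the
uniformity generated by the pseudometrics $(f,g) \mapsto |f(s) - g(s)|$ with $s \in S$. The
next proposition uses only Countable choice.

\begin{prop}
  \label{prop:powers}
  If $S$ has decidable equality then $2^S$ is compact. If in addition $2^S$ is metrizable,
  then $S$ is countable.
\end{prop}

\begin{proof}
  The space is complete because limits are computed coordinatewise. Given a finite list~$F$
  of elements of~$S$, each function agrees on~$F$ with one of the finitely many functions
  that vanish outside~$F$. Hence $2^S$ is totally bounded.

  Suppose $d$ metrizes $2^S$. By (a) and Countable choice there are finite lists $F_k$ such
  that $d(f,g) < 2^{-k}$ whenever $f$ and $g$ agree on~$F_k$. Let $s \in S$. By~(b) there is
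  $k$ such that functions which agree on $F_k$ also agree at~$s$. If $s \notin F_k$, this
  fails for the zero function and the characteristic function of~$\set{s}$. Membership
  in~$F_k$ is decidable, so $s \in F_k$. Thus $S$ is the union of the lists~$F_k$.
\end{proof}

Bauer and Swan show that $\RT$ refutes the internal statement that all subsets of~$\INN$ are
countable~\cite[\S2]{bauer19}. It therefore also refutes the statement that $2^S$ is
metrizable for all $S \subseteq \INN$.

\section{Entourage uniformities are metrizable on totally bounded sets}

One might hope that entourages leave more room for a counterexample. We use the definition
of Bridges and V\^{\i}\c{t}\u{a}~\cite[Ch.~3]{bridges11}, in the following form. An
\emph{entourage uniformity} on~$X$ is a filter $\Ent$ of reflexive relations on~$X$ such
that:
\begin{enumerate}
\item[(U1)] for each $U \in \Ent$ there is a symmetric $V \in \Ent$ with
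  $V \circ V \subseteq U$;
\item[(U2)] for each $U \in \Ent$ there is $V \in \Ent$ such that, for all $x, y \in X$,
  $(x,y) \in U$ or $(x,y) \notin V$;
\item[(U3)] if $(x,y) \in U$ for all $U \in \Ent$, then $x = y$.
\end{enumerate}
The spaces of Section~\ref{sec:bishop} are examples, with $\Ent$ generated by the relations
$\rho < \varepsilon$. Total boundedness and metrization are defined as before, with
entourages in place of these relations.

Write $V \inside U$ when $V$ is symmetric, $V \circ V \circ V \subseteq U$, and every pair
lies in~$U$ or outside~$V$. Note that $V \inside U$ implies $V \subseteq U$. By (U1) and
(U2), for each entourage~$U$ there is an entourage $V \inside U$.

\begin{lem}
  \label{lem:entourages}
  Let $K \subseteq X$ be totally bounded, and let $U_2 \inside U_1 \inside U_0$ and
  $V_2 \inside V_1 \inside V_0$ be entourages. Then $V_2 \cap (K \times K) \subseteq U_0$,
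  or $\lnot(V_0 \subseteq U_2)$.
\end{lem}

\begin{proof}
  Take $x_1, \ldots, x_n \in K$ such that each point of~$K$ is related to one of them by
  $U_2 \cap V_2$. Each pair $(x_i, x_j)$ lies in $V_0$ or outside~$V_1$, and it lies in
  $U_1$ or outside~$U_2$. There are finitely many pairs, so we have two cases.

  In the first case some pair lies in $V_0$ and outside~$U_2$. Then
  $\lnot(V_0 \subseteq U_2)$.

  In the second case each pair lies outside~$V_1$ or in~$U_1$. Suppose $x, y \in K$ and
  $(x,y) \in V_2$. Take $i$ and $j$ such that $(x, x_i)$ and $(y, x_j)$ are in
  $U_2 \cap V_2$. Then $(x_i, x_j) \in V_2 \circ V_2 \circ V_2 \subseteq V_1$, hence
  $(x_i, x_j) \in U_1$. It follows that
  $(x,y) \in U_2 \circ U_1 \circ U_2 \subseteq U_0$.
\end{proof}

\begin{prop}
  \label{prop:base}
  There is a sequence of entourages $W_n$, with $W_0 = X \times X$ and
  $W_{n+1} \inside W_n$, such that for every totally bounded~$K$ and every entourage~$U$
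  there is $n$ with $W_n \cap (K \times K) \subseteq U$.
\end{prop}

\begin{proof}
  Let $I$ be the object of chains of entourages $V_2 \inside V_1 \inside V_0$, and let the
  chains $V^n_2 \inside V^n_1 \inside V^n_0$ enumerate a sample of~$I$. By Dependent choice
  there are entourages $W_n$ with $W_0 = X \times X$ and $W_{n+1} \inside W_n \cap V^n_2$.

  Given $K$ and~$U$, take $U_2 \inside U_1 \inside U$. On~$I$ let $\phi$ be the predicate
  $V_2 \cap (K \times K) \subseteq U$, and let $\psi$ be $\lnot(V_0 \subseteq U_2)$. Each
  chain satisfies $\phi$ or $\psi$ by Lemma~\ref{lem:entourages}. There is a chain with
  $V_0 = U_2$, and it refutes~$\psi$. Hence $V^n_2 \cap (K \times K) \subseteq U$ for
  some~$n$, and we have $W_{n+1} \subseteq V^n_2$.
\end{proof}

The classical passage from such a sequence to a pseudometric takes an infimum over all
finite chains of points, which need not exist constructively. We therefore take the infimum
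outside the topos and store its approximations in a table. We use the metrization lemma in
Kelley's form~\cite[Ch.~6, Lemma~12]{kelley55}. Classically, if $R_0, R_1, \ldots$ are
reflexive symmetric relations on a set~$P$, with $R_0 = P \times P$ and
$R_{n+1} \circ R_{n+1} \circ R_{n+1} \subseteq R_n$, then there is a pseudometric $\delta$
on~$P$ such that
\begin{equation}
  \label{eq:kelley}
  R_n \subseteq \set{(p,q) \mid \delta(p,q) < 2^{-n}} \subseteq R_{n-1}
  \qquad \text{for all $n \geq 1$.}
\end{equation}

\begin{prop}
  \label{prop:metrization}
  Let $(W_n)_n$ be a globally given sequence of reflexive relations on an object~$X$, with
  $W_0 = X \times X$ and $W_{n+1} \inside W_n$. Then there is a pseudometric $d$ on~$X$ such
  that, for all $n \geq 1$ and $x, y \in X$,
  \begin{equation}
    \label{eq:sandwich}
    (x,y) \in W_n \lthen d(x,y) \leq 2^{-n}
    \qquad\text{and}\qquad
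    d(x,y) < 2^{-n-2} \lthen (x,y) \in W_n.
  \end{equation}
\end{prop}

\begin{proof}
  We argue externally. Cover $X$ by a partitioned assembly $(P, r)$ and pull the relations
  back to~$P$. Let $R_n$ be the set of pairs $(p,q)$ for which $(p,q) \in W_n$ has a
  realizer. These relations satisfy the hypotheses of the metrization lemma, so there is a
  pseudometric $\delta$ on the set~$P$ that satisfies~\eqref{eq:kelley}.

  We first show that $\delta$ is realized. Fix $p \in P$ and $n \geq 1$, and a realizer of
  \begin{equation*}
    \all{q \in P} (p,q) \in W_n \lor (p,q) \notin W_{n+1}.
  \end{equation*}
  At $q = p$ it must select the first disjunct, since $W_{n+1}$ is reflexive, and it does so
  after consulting a finite prefix of~$r(p)$. Any $q$ whose realizer begins with this prefix
  satisfies $(p,q) \in R_n$, and hence $\delta(p,q) < 2^{-n}$.

  Let $\sigma$ and $\tau$ be finite sequences and $k \in \NN$. Call $(\sigma, \tau, k)$
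  \emph{settled} if there is a rational within $2^{-k}$ of $\delta(p,q)$ for all $p$ and $q$
  whose realizers begin with $\sigma$ and $\tau$, respectively. Tabulate the settled
  triples, with one such rational for each. By the previous paragraph and the triangle
  inequality, for any $p$, $q$ and $k$ all sufficiently long prefixes of $r(p)$ and $r(q)$
  give a settled triple. A search through the table thus computes $\delta(p,q)$ to any
  precision from $r(p)$ and~$r(q)$. So $\delta$ defines a morphism
  $d : P \times P \to \IRR$.

  The pseudometric laws and the implications
  \begin{equation*}
    (p,q) \in W_n \lthen d(p,q) \leq 2^{-n},
    \qquad
    d(p,q) < 2^{-n-2} \lthen \lnot\lnot \bigl((p,q) \in W_{n+1}\bigr)
  \end{equation*}
  are $\lnot\lnot$-stable. They hold at all global points by~\eqref{eq:kelley}, and are
  therefore valid. Because every pair lies in $W_n$ or outside $W_{n+1}$, we
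  obtain~\eqref{eq:sandwich} on~$P$. Finally, two points of~$P$ with the same image in~$X$
  are related by every~$W_n$, so their distance is zero. Hence $d$ descends to~$X$.
\end{proof}

We can now generalize Theorem~\ref{thm:bishop}.

\begin{thm}
  \label{thm:entourage}
  In $\RT$ every set with an entourage uniformity carries a metric that metrizes all of its
  totally bounded subsets.
\end{thm}

\begin{proof}
  Take a global witness $(W_n)_n$ for Proposition~\ref{prop:base}, and let $d$ be given by
  Proposition~\ref{prop:metrization}. By the first half of~\eqref{eq:sandwich}, each
  relation $d < \varepsilon$ is an entourage. Conversely, let $K$ be totally bounded and $U$
  an entourage. There is $n \geq 1$ with $W_n \cap (K \times K) \subseteq U$, and then
  $d(x,y) < 2^{-n-2}$ implies $(x,y) \in U$ on~$K$. Applying this to $K = \set{x,y}$ and
  using (U3), we see that $d$ is a metric.
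\end{proof}

\section{Locally compact regular locales have countable bases}

Compactness may also be defined by open covers, with or without points. We recall the
relevant notions from~\cite{johnstone82}. Let $L$ be the frame of opens of a locale.
\begin{itemize}
\item Write $a \prec b$ if there is $z$ with $a \land z = 0$ and $z \lor b = 1$. The locale
  is \emph{regular} if each $b$ is the join of the $a \prec b$.
\item Write $a \ll b$ if every inhabited directed set whose join is above~$b$ has a member
  above~$a$. The locale is \emph{locally compact} if each $b$ is the join of the $a \ll b$.
\item The locale is \emph{overt} if it has a positivity predicate~$\pos$. We use only that
  $\pos(0)$ is false and that $a = \bigvee \set{a \mid \pos(a)}$ for all~$a$.
\end{itemize}
In a locally compact locale $\ll$ interpolates: if $a \ll b$ then $a \ll c \ll b$ for
some~$c$. In a regular locale $a \ll b$ implies $a \prec b$, and a compact regular locale is
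locally compact. The usual proofs of these facts are intuitionistic. The topology of a space
is always overt, with the inhabited opens as the positive ones.

The next lemma is an instance of the connection between overtness and locatedness studied by
Spitters~\cite{spitters10}.

\begin{lem}
  \label{lem:opens}
  In an overt regular locale, if $x \ll x'$ and $y \ll y'$, then $x \leq y'$ or
  $\lnot(x' \leq y)$.
\end{lem}

\begin{proof}
  Take $z$ with $y \land z = 0$ and $z \lor y' = 1$, and let $e = x' \land z$. The set
  $\set{y'} \cup \set{y' \lor e \mid \pos(e)}$ is inhabited and directed. Its join is
  $y' \lor e$, which is above~$x'$, so one of its members is above~$x$. Hence $x \leq y'$ or
  $\pos(e)$. In the latter case $x' \leq y$ is impossible, as it would give $e = 0$.
\end{proof}

\begin{thm}
  \label{thm:locales}
  In $\RT$ every overt locally compact regular locale has a countable base. More precisely,
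  there is a sequence of pairs $u_n \ll v_n$ such that, whenever $a \ll b$, there is $n$
  with $a \leq u_n$ and $v_n \leq b$.
\end{thm}

\begin{proof}
  Let $I$ be the object of chains $t \ll u \ll v \ll w$ in~$L$. It is inhabited because
  $0 \ll 0$. Let the chains $(t_n, u_n, v_n, w_n)$ enumerate a sample of~$I$.

  Given $a \ll b$, interpolate to get $a \ll a' \ll u' \ll v' \ll b' \ll b$. On~$I$ let
  $\phi$ state that $a \leq u$ and $v \leq b$, and let $\psi$ state that $a' \leq t$ and
  $w \leq b'$ do not both hold. Lemma~\ref{lem:opens}, applied to $a \ll a'$ and $t \ll u$,
  gives $a \leq u$ or $\lnot(a' \leq t)$. Applied to $v \ll w$ and $b' \ll b$, it gives
  $v \leq b$ or $\lnot(w \leq b')$. So each chain satisfies $\phi$ or~$\psi$. The chain
  $(a', u', v', b')$ refutes~$\psi$, hence $\phi$ holds at a chain in the sample.

  Since $b$ is the join of the $a \ll b$, it is also the join of the $v_n$ below it.
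\end{proof}

For spaces, Urysohn's argument turns the base into a metric.

\begin{cor}
  \label{cor:spaces}
  In $\RT$ every locally compact regular $T_0$-space is metrizable. In particular, so is
  every compact regular $T_0$-space.
\end{cor}

\begin{proof}
  Take $u_n \ll v_n$ as in Theorem~\ref{thm:locales}. By interpolation and Dependent choice
  there are opens $u_{n,q}$, indexed by dyadic rationals $q \in [0,1]$, such that
  $u_{n,0} = u_n$, $u_{n,1} = v_n$, and $u_{n,p} \ll u_{n,q}$ for $p < q$. For such $p$
  and~$q$, each point lies in $u_{n,q}$ or in an open set disjoint from~$u_{n,p}$.
  Therefore
  \begin{equation*}
    f_n(x) = \inf \bigl(\set{1} \cup \set{q \mid x \in u_{n,q}}\bigr)
  \end{equation*}
  is a real number that depends continuously on~$x$. The map $f_n$ vanishes on~$u_n$, and
  $f_n(x) < 1$ implies $x \in v_n$.

  The pseudometric $d(x,y) = \sum_n 2^{-n} |f_n(x) - f_n(y)|$ is continuous, so its balls
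  are open. Conversely, suppose $x$ lies in an open set~$b$. Then $x \in a$ for some
  $a \ll b$, so there is $n$ with $x \in u_n$ and $v_n \subseteq b$. If $d(x,y) < 2^{-n}$
  then $f_n(y) < 1$, whence $y \in b$. Thus $d$ induces the topology, and it is a metric
  because the space is~$T_0$.
\end{proof}

The proof of Corollary~\ref{cor:families} applies unchanged to
Theorems~\ref{thm:entourage} and~\ref{thm:locales} and to Corollary~\ref{cor:spaces}. None
of them has a counterexample that depends on parameters.

\section{Conclusion}

What becomes of the classical non-metrizable compact spaces? Some remain non-metrizable but
lose total boundedness. Consider $2^\IBB$, where $\IBB = \INN^\INN$. It is complete. If it
were metrizable, we would obtain finite lists $F_k$ as in the proof of
Proposition~\ref{prop:powers}, and by diagonalization a sequence $\beta \in \IBB$ apart from
all their members. For every~$k$, the characteristic function of a small enough basic
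neighborhood of~$\beta$ vanishes on~$F_k$ but not at~$\beta$, which contradicts~(b). So
$2^\IBB$ is not metrizable, and by Theorem~\ref{thm:bishop} it is not totally bounded
in~$\RT$.

Axiom (U2) is classically vacuous, but Theorem~\ref{thm:entourage} fails without it. Equip
$\set{0,1}$ with the filter generated by the equivalence relations
$E_p = \set{(x,y) \mid x = y \lor p}$, for the truth values~$p$ such that $\lnot\lnot p$.
This space is totally bounded and satisfies~(U1). It satisfies~(U3) because $\RT$ refutes
excluded middle. If a metric~$d$ induced the uniformity, then for each $\varepsilon > 0$
some such~$p$ would imply $d(0,1) < \varepsilon$, which forces $d(0,1) = 0$.

Our results also depend on the choice of topos. By Proposition~\ref{prop:powers}, a
non-metrizable compact uniform space exists in any model of Countable choice that has an
uncountable set with decidable equality. This includes classical set theory and the
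Kleene--Vesley topos~\cite{bauer19}. The existence of the space that Bishop asked for is
therefore independent of constructive mathematics.

Finally, Theorem~\ref{thm:entourage} has a classical relative. Cascales and
Orihuela~\cite{cascales87} proved that precompact sets are metrizable in any uniform space
with a base of entourages indexed monotonically by~$\NN^\NN$. We do not use their theorem,
but the analogy is suggestive: in function realizability no such hypothesis is needed, and
the realizers of the entourages take the place of the indices.

\end{document}
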